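\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Almost-Linear Time Algorithms for Mixed Packing-Covering SDPs\\ with Diagonally Dominant Covering Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

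\begin{abstract}
We give an almost-linear time $(1+\eps)$-approximation algorithm for mixed packing-covering semidefinite programs whose covering matrices are symmetric diagonally dominant (SDD). The packing matrices and the covering target may be arbitrary positive semidefinite (PSD) matrices. The running time does not depend on the width of the program. Our results include:
\begin{itemize}
\item An almost-linear time algorithm that, given a graph $G$, a PSD matrix $B_1$ and an SDD matrix $B_2$, finds edge weights $w$ with $(1-\eps)B_1\preceq L_G(w)\preceq B_2$ whenever $B_1\preceq L_G(w)\preceq B_2$ is feasible. It multiplies only polylogarithmically many vectors by $B_1$.
\item An almost-linear time algorithm that finds a near-optimal preconditioner for an SDD matrix among the nonnegative combinations of given SDD matrices, however large the optimal condition number is.
\item A reduction from arbitrary mixed packing-covering programs to crude approximations of programs with a rank-one covering target.
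\end{itemize}
Earlier algorithms of comparable speed required the covering matrices to be diagonal, or required the two constraints to be multiples of each other and paid polynomially in their ratio.
\end{abstract}

\section{Introduction}

Given PSD matrices $C_1,\dots,C_d,B$ and $P_1,\dots,P_d$, a \emph{mixed packing-covering semidefinite program} (SDP) asks for weights $x\ge0$ with
\[
\sum_i x_iC_i\succeq B\qquad\text{and}\qquad \sum_i x_iP_i\preceq\mu I
\]
for the smallest possible $\mu$. If all the matrices are diagonal, this is a positive linear program and can be approximated in nearly linear time \cite{Young}. Width-independent algorithms, whose iteration counts are polynomial in $1/\eps$ and the logarithm of the input size, are also known for pure packing SDPs \cite{JY11,PTZ,ALO} and for programs with diagonal covering matrices \cite{JY12}.

Covering constraints that are true matrix inequalities have proved much harder. Building on Lee and Sun \cite{LS}, Jambulapati, Shiragur and Sidford \cite{JSS} solved $\gamma B\preceq\sum_iw_iM_i\preceq B$ with $\gamma^{-O(1)}$ overhead and used this to recover structured matrices from matrix-vector products. They noted that no nearly linear time algorithm is known for the two-sided problem $B_1\preceq\sum_iw_iM_i\preceq B_2$. A general width-independent solver was announced in \cite{JLLPT}, but its analysis contains an error. The question is raised again in \cite{JLMSST,Ovs}. It has remained open even when the $M_i$ are the edge Laplacians of a graph, the setting of the applications in \cite{JSS}. Two natural problems are of this kind.

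\paragraph{Spectral Network Design:} We wish to choose edge weights so that a network is spectrally at least as well connected as a target, while respecting linear or spectral upper bounds. The spectral constraints studied by Lau and Zhou \cite{LZ} and the fastest mixing Markov chain problem \cite{BDX} have this form. The width of these programs can be polynomial in the size of the graph.

\paragraph{Optimal Preconditioners:} We are given a Laplacian $H$ and a graph $G$ in which systems are easy to solve, such as a tree or a planar graph. We wish to weight $G$ so as to minimize its condition number relative to $H$. The algorithms of \cite{JSS,JLMSST} take time polynomial in the optimal condition number, which for such graphs can be polynomial in the number of vertices.

\medskip
We solve in almost-linear time every mixed packing-covering SDP in which the $C_i$ are SDD. No structure is assumed of the $P_i$ or of $B$. We also allow a second packing constraint $\sum_ix_iQ_i\preceq\mu H$ with SDD data, which cannot be normalized to $H=I$ without losing sparsity. This class contains positive linear programs, packing SDPs, the programs of \cite{JY12} and both problems above. General-purpose SDP solvers (see \cite{SZ} and its references) are slower by polynomial factors.

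We do not remove the assumption on the $C_i$. With $d=1$, $P_1=1$ and $B=bb^\top$ the optimum is $b^\top C_1^{-1}b$, and no almost-linear time approximation of this quantity is known for general sparse $C_1$. Our algorithm is sequential, and we have not optimized its dependence on $\eps$.

The proof has two parts. The first holds for arbitrary matrices and reduces the program to crude dual solutions for rank-one targets $rr^\top$. The obstacle is that weights optimized for a few random vectors $r$ may be useless for all others. We perturb the packing constraint to make it uniformly convex. Weights computed from a sample then agree with a true optimum on all but a small part of its energy, and later stages buy the missing part with geometrically decreasing budgets.

The second part solves the rank-one problem. It grows a vertex potential along sparse cuts and buys weight for the edges that it stretches. The marginal prices of a matrix packing constraint are not monotone in the weights, and they are too expensive to recompute after each purchase. We avoid both difficulties by letting the seller take weight back. The seller's problem then decomposes into small static problems.

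Several ingredients come from earlier work. Boosting a crude dual solution by descent in a non-Euclidean norm follows work on flows \cite{KLOS,Sherman,Zuzic}. The cut-growing process is in the spirit of online primal-dual algorithms \cite{AAABN}. It runs on the data structure of \cite{vdB}, which Li and Wice \cite{Li,LW} also use outside an interior point method. One seller uses the logarithmic method \cite{BS} and a trace inequality used in \cite{JLT}. The other combines online routing \cite{AAFPW}, path comparison of Laplacians \cite{DS} and a metric embedding in the style of Rao \cite{Rao}.

\paragraph{Paper Organization} Section~\ref{sec:prelim} fixes notation and states the tools we cite. Section~\ref{sec:results} states our results. Section~\ref{sec:solver} proves the main theorem assuming the reduction, and Section~\ref{sec:reduction} proves the reduction. Appendices~\ref{app:embed} and~\ref{app:route} prove two lemmas about routing.

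\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\textbf{Basics}: We write $C(x)=\sum_ix_iC_i$, and likewise $P(x)$ and $Q(x)$. For matrices, $\ip AB=\tr(A^\top B)$, and $\|A\|_p$ is the Schatten norm, so that $\|A\|_\infty$ is the operator norm. Powers of vectors are taken entrywise.

\textbf{Asymptotics}: Running times count arithmetic operations. The input size is $N$. We assume $1/N\le\eps\le1/20$, increasing $N$ if necessary. The notation $\Ot$ hides powers of $\log N$ and $\Oh$ hides factors $N^{o(1)}$. A number is \emph{polynomially bounded} if it lies in $[N^{-O(1)},N^{O(1)}]$. Randomized guarantees hold with probability $1-N^{-c}$ for any desired constant $c$. Each randomized step uses fresh randomness, and we condition on all of them succeeding.

\textbf{Terms}: A symmetric matrix $M$ is SDD if $M_{uu}\ge\sum_{v\ne u}|M_{uv}|$ for all $u$. For $v\in[n]$ put $\chi_v=e_v$ and $\chi_{-v}=-e_v$, and put $\chi_0=0$. Every SDD matrix is a sum of \emph{terms} $\kappa_t v_tv_t^\top$, where $\kappa_t>0$, $t=(a,b)$ and $v_t=\chi_a-\chi_b$. There is one term for each off-diagonal pair and one for each strictly dominant row.

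\textbf{Lifts}: The \emph{lift} of a sum of terms \cite{Gremban} is the graph on $\{-n,\dots,n\}$ with the two edges $\{a,b\}$ and $\{-a,-b\}$, each of weight $\kappa_t$, for every term. A vector $z$ lifts to the odd function $a\mapsto\chi_a^\top z$. We write $\nabla_e\phi$ for the difference of $\phi$ across an edge $e$.

The kernel of an SDD matrix is spanned by sign vectors of some of its connected components and can be found in linear time. If $M$ is nonsingular, every $a$ is connected to $-a$ in the lift. If its entries are also integers, summing along such a path gives $M\succeq n^{-3}I$.

\textbf{Sketching}: Let $A\succeq0$, and let $G$ have $k=O(\xi^{-2}\log N)$ columns of independent $\mathcal N(0,1/k)$ entries. Then $\tr(G^\top AG)\in(1\pm\xi)\tr A$.

\subsection{Linear Systems and Packing Programs}

\begin{theorem}[\textbf{SDD Solvers} \cite{ST}]\label{thm:st}
Let $M\succ0$ be a sum of $O(N)$ terms with polynomially bounded weights. In time $\Ot(N)$ we can build an operator $R$ with $O(N)$ columns such that $M^{-1}\preceq RR^\top\preceq(1+\eps)M^{-1}$. Both $R$ and $R^\top$ can be applied in time $\Ot(N)$.
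\end{theorem}

Here $R$ is the linear solver of \cite{ST} composed with the matrix whose columns are $\sqrt{\kappa_t}\,v_t$.

\begin{theorem}[\textbf{Packing SDPs} \cite{PTZ,ALO}]\label{thm:pack}
Given PSD matrices $A_j$ and $c\ge0$, we can find $s\ge0$ with $\sum_js_jA_j\preceq I$ and $c^\top s$ at least $1-\nu$ times the maximum. The algorithm runs $\Ot(\nu^{-O(1)})$ steps. Each step multiplies a vector by some $\sum_js_jA_j$, or evaluates all the forms $z^\top A_jz$, or takes time linear in the dimension and the number of variables.
\end{theorem}

\subsection{Dynamic Graphs}

In both theorems the graph has $O(N)$ edges and undergoes polynomially many edge insertions and deletions. Both data structures are deterministic, are initialized in time $\gamma N$ and take amortized time $\gamma$ per operation, where $\gamma=N^{o(1)}$.

\begin{theorem}[\textbf{Min-Ratio Cuts} {\cite[Definition 5.2, Theorem 5.4]{vdB}}]\label{thm:cut}
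Let the edges have polynomially bounded capacities $u_e$, and let $g\in[-1,1]^V$ sum to zero. We can maintain a potential $\phi\in\R^V$, initially zero, an implicit set $S\subseteq V$, and numbers $g(S)$ and $U\ge u(\partial S)$ such that
\[
\frac{g(S)}{U}\ge\frac1\gamma\max_{S'}\frac{g(S')}{u(\partial S')}.
\]
A \emph{toggle} adds $1/U$ to $\phi$ on $S$. It reports a set of edges that includes every $e$ for which $u_e\nabla_e\phi$ has changed by at least $1$ since $e$ was inserted or last reported. The first $t$ toggles report at most $\gamma t$ edges in total. Entries of $\phi$ can be queried.
\end{theorem}

Integrating over level sets, the first guarantee gives, for every $\psi\in\R^V$,
\begin{equation}\label{eq:levels}
g^\top\psi\le\gamma\,\frac{g(S)}U\sum_eu_e|\nabla_e\psi|.
\end{equation}

\begin{theorem}[\textbf{Sparse Neighborhood Covers} \cite{CKLMP}, building on \cite{KMP}]\label{thm:snc}
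Let the graph have constant degree and polynomially bounded edge lengths, and fix a scale $\Delta$. We can explicitly maintain a forest with some marked nodes, and a map from its nodes to the vertices, with the following properties. Each forest edge maps to an edge or a vertex. Each vertex has at most $\gamma$ preimages. Each ball of radius $\Delta/\gamma$ is covered by the marked nodes of a single tree. The tree path between two marked nodes maps to a walk of length at most $\gamma\Delta$.
\end{theorem}

\section{Overview of Results}\label{sec:results}

\begin{prob}[\textbf{Mixed Packing-Covering SDP}]\label{prob}
Given PSD matrices $C_i,B\in\R^{n\times n}$ and $P_i\in\R^{n'\times n'}$ for $i\in[d]$, let $\pi(x)=\|P(x)\|_\infty$ and
\[
\OPT=\min\{\pi(x): x\ge0,\ C(x)\succeq B\}.
\]
Find a feasible $x$ with $\pi(x)\le(1+O(\eps))\OPT$.
\end{prob}

Our main result solves this problem, with an additional packing constraint, when the $C_i$ are SDD.

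\begin{theorem}[\textbf{Almost-Linear Time Solver}]\label{thm:main}
Let $C_i$, $Q_i$ and $H$ be SDD and let the $P_i$ be PSD, with $P_i$ or $Q_i$ nonzero for each $i\in[d]$. Let $N$ bound $d$, the dimensions and the total number of nonzero entries of these matrices, and let the entries be integers of magnitude $N^{O(1)}$. Let $B$ be any PSD matrix, accessed only through matrix-vector products. Suppose that
\[
\OPT=\min\{\mu: x\ge0,\ C(x)\succeq B,\ P(x)\preceq\mu I,\ Q(x)\preceq\mu H\}
\]
is finite. With high probability we can find an $x$ that is feasible for $\mu=(1+\eps)\OPT$, using $\Ot(\eps^{-O(1)})$ products with $B$ and $N^{1+o(1)}\eps^{-O(1)}$ further time.
\end{theorem}

Taking $C_i=Q_i=M_i$ and $P_i=0$ gives two corollaries, under the same assumptions on the entries. The first answers the question of \cite{JSS}, up to the factor $N^{o(1)}$, for SDD dictionaries and SDD upper bounds.

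\begin{cor}[\textbf{Two-Sided Spectral Approximation}]
Let $M_1,\dots,M_d$ and $B_2$ be SDD and let $B_1$ be PSD. If some $w\ge0$ satisfies $B_1\preceq\sum_iw_iM_i\preceq B_2$, then we can find $w'\ge0$ with $(1-\eps)B_1\preceq\sum_iw'_iM_i\preceq B_2$. This takes $\Ot(\eps^{-O(1)})$ products with $B_1$ and $N^{1+o(1)}\eps^{-O(1)}$ further time.
\end{cor}

\begin{cor}[\textbf{Optimal Preconditioner}]
Let $M_1,\dots,M_d$ and $H$ be SDD. Let $\kappa^\star$ be the least $\kappa$ for which $H\preceq\sum_iw_iM_i\preceq\kappa H$ has a solution $w\ge0$. We can find a solution for $\kappa=(1+\eps)\kappa^\star$ in time $N^{1+o(1)}\eps^{-O(1)}$, independently of $\kappa^\star$.
\end{cor}

We derive Theorem~\ref{thm:main} from a reduction that applies to every instance of Problem~\ref{prob}. After estimating traces by sketching and rescaling the variables, we may assume that $n'\le\tr P_i\le4n'$. We call such an instance \emph{normalized}. Put
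\[
\cP=\{y\ge0:\pi(y)\le1\},\qquad \tau=\frac{\eps}{4dn'}.
\]
Then $\|P_i\|_\infty\ge1$, so $y_i\le\pi(y)$ for all $y\ge0$. Also $\pi(\tau\one)\le\eps$.

\begin{defi}[\textbf{Rank-One Oracle}]\label{def:oracle}
For $x\in[\tau,2]^d$ and $\beta\in[\tau,1]$ let $\|z\|_{x,\beta}^2=\max_{y\in\cP}z^\top C(x+\beta y)z$. An \emph{$\alpha$-oracle} takes $x$, $\beta$ and $r\in\R^n$. It returns $z$ with $\|z\|_{x,\beta}\le1$ and $r^\top z\ge\alpha^{-1}\max\{r^\top z':\|z'\|_{x,\beta}\le1\}$.
\end{defi}

The square of this maximum equals $\min_{y\in\cP}r^\top C(x+\beta y)^{-1}r$. So the oracle gives a crude dual solution for the target $rr^\top$, when the weights $x$ are already paid for.

\begin{theorem}[\textbf{Reduction to Rank One}]\label{thm:red}
Consider a normalized instance of Problem~\ref{prob} with $C(\one)\succ0$, $B\ne0$ and $d,n,n',\alpha\le N$. Suppose that each of the following takes time $\mathcal T\ge d+n+n'$:
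\begin{itemize}
\item multiplying a vector by $C(y)$ or $P(y)$, or evaluating all the forms $z^\top C_iz$ and $z^\top P_iz$;
\item for $x\in[\tau,2]^d$, building an operator $R$ with $C(x)^{-1}\preceq RR^\top\preceq(1+\eps)C(x)^{-1}$, or applying $R$ or $R^\top$.
\end{itemize}
Then the instance can be solved with $\Ot(\eps^{-O(1)})$ products with $B$, $\Ot((\alpha/\eps)^{O(1)})$ calls to an $\alpha$-oracle and $\Ot(\mathcal T(\alpha/\eps)^{O(1)})$ further time.
\end{theorem}

\section{Solvers for Diagonally Dominant Programs}\label{sec:solver}

In this section we build an $\Oh(1)$-oracle and prove Theorem~\ref{thm:main}. Throughout, $H$ and $C(\one)$ are positive definite and every $C_i$ is nonzero. The weights of all terms and the norms of all nonzero $P_i$ are polynomially bounded. We write $\pi(y)$ for the least $\mu$ with $P(y)\preceq\mu I$ and $Q(y)\preceq\mu H$.

\subsection{Allocating Weight}

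The oracle sees the packing constraints only through a data structure that turns budgets into weights.

\begin{defi}[\textbf{Allocator}]
An \emph{allocator} receives adaptively chosen requests $(i,m)$ with $m\ge1$. Each variable $i$ is requested $O(\log N)$ times, and the sum $m_{\rm tot}$ of all the budgets $m$ is at most $N^2$. Let $m_i$ be the budget of the latest request for $i$. The allocator maintains weights $s_i$, which are zero before the first request for $i$, with the following guarantees.
\begin{enumerate}
\item[(A1)] At all times $\pi(s)=\Oh(1)$.
\item[(A2)] There is a vector $c\ge0$, depending on the whole run, such that $m_i\le c_is_i$ at all times and $c^\top y=\Oh(N+m_{\rm tot})$ for all $y\ge0$ with $\pi(y)\le1$.
\item[(A3)] Each $s_i$ changes $\Ot(1)$ times, and the total running time is $\Oh(N)$.
\end{enumerate}
\end{defi}

The weights may decrease. It suffices to build one allocator for each packing constraint, serving the variables that occur in it. We then take the minimum of their weights and the sum of their vectors $c$.

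\begin{lemma}\label{lem:allocP}
There is an allocator for the constraint $P(y)\preceq I$.
\end{lemma}

\begin{proof}
We first treat a fixed \emph{block} of requests $(i_j,m_j)$ with total budget $\bar m$. For some $T=O(\log^2N)$ we find weights $\sigma_j$ for which there is a matrix $Y\succeq0$ with
\begin{equation}\label{eq:block}
\sum_j\sigma_jP_{i_j}\preceq TI,\qquad \tr Y\le2T,\qquad m_j\le8\bar m\,\sigma_j\ip{P_{i_j}}Y .
\end{equation}
Let $p=O(\log N)$ be odd and at least the binary logarithm of the dimension. Initially all requests are active. We keep a number $\sigma$ such that $S=\sigma\sum_{j\text{ active}}P_{i_j}$ satisfies $\tr S^p\le1$, starting from $\sigma=N^{-O(1)}$. In each round we estimate $a_j=\sigma\ip{P_{i_j}}{S^{p-1}}$ within a factor of $2$ for every active $j$, by sketching $S^{(p-1)/2}$. If the estimate is at least $m_j/(4\bar m)$, we deactivate $j$ and set $\sigma_j=\sigma$. Then we multiply $\sigma$ by $2^{1/p}$.

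Let $S'\preceq S$ be the sum over the survivors before this multiplication. A unit eigenvector $v$ of $S'$ with eigenvalue $\lambda$ has $v^\top S^{p-1}v\ge(v^\top Sv)^{p-1}\ge\lambda^{p-1}$. Hence
\[
\tr S'^p\le\ip{S'}{S^{p-1}}=\sum_{j\text{ survives}}a_j\le\frac12,
\]
and the invariant is preserved. The invariant forces every request to be deactivated within $T=O(p\log N)$ rounds. The requests deactivated in one round contribute at most $S\preceq I$ to the first sum in \eqref{eq:block}. Let $Y$ be the sum of $S^{p-1}$ over all rounds. H\"older's inequality gives $\tr S^{p-1}\le2$, and $a_j\ge m_j/(8\bar m)$ when $j$ is deactivated. This proves \eqref{eq:block}. We touch only the coordinates that occur in the block, so the time is nearly linear in the number of nonzeros of its matrices.

Now make each arriving request a block of its own. Whenever two blocks contain the same number of requests, merge them and solve the merged block afresh. Let $s_i$ be the current weight of the latest request for $i$. There are $O(\log N)$ blocks at any time, which gives (A1). Each request belongs to $O(\log N)$ blocks during the run, which gives (A3). For (A2) take $c_i=8\sum\bar m\ip{P_i}Y$, summed over all blocks ever solved. If $P(y)\preceq I$, then $c^\top y\le16T\sum\bar m=\Ot(m_{\rm tot})$.
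\end{proof}

This proof does not apply to $Q(y)\preceq H$, because a small block cannot afford a linear solve in $H$. We route $Q$ through the graph of $H$ instead.

Write $H=\sum_eh_ev_ev_e^\top$. Give each term $e$ a length $\ell_e$, shared by its two lifted edges, and let $\dist$ be the distance in the lift. A \emph{route} $\mathcal R$ for $t=(a,b)$ is either a walk from $a$ to $b$, or a pair of walks from $a$ to $-a$ and from $b$ to $-b$. We regard it as a multiset of terms of $H$. In both cases $|v_t^\top z|\le\sum_{e\in\mathcal R}|v_e^\top z|$ for all $z$. By Cauchy--Schwarz,
\begin{equation}\label{eq:route}
v_tv_t^\top\preceq\ell(\mathcal R)\sum_{e\in\mathcal R}\frac{v_ev_e^\top}{\ell_e}.
\end{equation}
The shortest route has length $D(t)=\min\{\dist(a,b),\ \dist(a,-a)+\dist(b,-b)\}$. The next two lemmas are proved in the appendices.

\begin{lemma}[\textbf{Embedding}]\label{lem:embed}
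If $\sum_t\kappa_tv_tv_t^\top\preceq H$ and the lengths are polynomially bounded, then $\sum_t\kappa_tD(t)^2=O(\log^3N)\sum_eh_e\ell_e^2$.
\end{lemma}

\begin{lemma}[\textbf{Router}]\label{lem:router}
While the lengths stay polynomially bounded, the following can be supported deterministically. Given $t$, we implicitly find a route $\mathcal R$ of length $\Oh(D(t))$, together with its length and a number $f_{\max}>0$. We may then add any \emph{traffic} $f\le f_{\max}$ to each $e\in\mathcal R$, with multiplicity.

The data structure doubles $\ell_e$ only after the traffic on $e$ since its last doubling has reached $h_e\ell_e$, and this traffic is always $\Oh(h_e\ell_e)$. If $f=f_{\max}$, some length doubles. Initialization takes time $\Oh(N)$. Each operation and each doubling takes amortized time $\Oh(1)$.
\end{lemma}

\begin{lemma}\label{lem:allocQ}
There is an allocator for the constraint $Q(y)\preceq H$.
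\end{lemma}

\begin{proof}
Start with $\ell_e=h_e^{-1/2}$. To \emph{send} an amount $\theta$ of a term $t$ along a route $\mathcal R$ is to add traffic $\theta\ell(\mathcal R)$ to $\mathcal R$. We say that this \emph{costs} $\theta\ell(\mathcal R)^2$. Equivalently, each unit of traffic on $e$ costs $\ell_e$.

On a request $(i,m)$ we make attempts with $\sigma=\sigma_0,2\sigma_0,4\sigma_0,\dots$. An attempt sends the amount $\sigma\kappa_t$ of each term $t$ of $Q_i$ in turn, and is abandoned as soon as its cost reaches $m$. Each step adds as much traffic as the router, the remaining amount of the term and the remaining budget allow. At the first abandoned attempt we stop, and set $s_i$ to the $\sigma$ of the preceding attempt.

Let $\Psi=\sum_eh_e\ell_e^2$. A doubling of $\ell_e$ raises $\Psi$ by $3h_e\ell_e^2$ and follows traffic on $e$ that cost at least $h_e\ell_e^2$. Hence $\Psi$ is $O(N)$ plus at most three times the total cost. As long as no request has made more than $N$ attempts, the total cost is at most $N^3$. Then the lengths are polynomially bounded and each doubles $O(\log N)$ times. By \eqref{eq:route} and the bound on the traffic between doublings, the sum of $\theta v_tv_t^\top$ over everything sent is at most $\Oh(1)H$.

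It follows that a completed attempt has $\sigma\le N^{O(1)}$, and that a suitable $\sigma_0=N^{-O(1)}$ is always completed. So each request makes $O(\log N)$ attempts, and $\Psi=\Ot(N+m_{\rm tot})$. The sum of everything sent includes $s_iQ_i$ for each $i$, which gives (A1). Each step finishes a term, ends an attempt or doubles a length, which gives (A3).

For (A2), evaluate $D(t)$ at the final lengths. Lengths only grow, so the abandoned attempt shows that $m\le2s_i\cdot\Oh(1)\sum_{t\in Q_i}\kappa_tD(t)^2$. We can therefore take $c_i=\Oh(1)\sum_{t\in Q_i}\kappa_tD(t)^2$. If $Q(y)\preceq H$, Lemma~\ref{lem:embed} gives $c^\top y=\Oh(\Psi)$.
\end{proof}

\subsection{The Rank-One Oracle}

\begin{lemma}\label{lem:oracle}
An $\Oh(1)$-oracle can be implemented in time $\Oh(N)$.
\end{lemma}

\begin{proof}
We first absorb $x$ and $\beta$ into the instance. Add a variable with $C_0=C(x)+\lambda I$, where $\lambda\le\lambda_{\min}(C(x))$ is polynomially bounded. Its only packing constraint is $y_0\le1$, placed on a new coordinate of $P$. Replace every other $C_i$ by $\beta C_i$. For the new instance put $\|z\|^2=\max_{\pi(y)\le1}z^\top C(y)z$. This lies between $\|z\|_{x,\beta}^2$ and $2\|z\|_{x,\beta}^2$, so it suffices to work with $\|\cdot\|$. Write $\|\cdot\|_*$ for its dual norm.

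Let $E_i$ be the edge set of the lift of $C_i$, with weights $\kappa_e$. The disjoint union of the $E_i$ forms a graph, which is connected because of the terms of $\lambda I$. Scale $r$ so that $\|r\|_\infty=1$, and let $g$ be its lift. Edge $e\in E_i$ has a counter $k_e$ and the capacity
\[
u_e=\sqrt{\kappa_e\,s_i\,k_e},
\]
where $s$ is maintained by an allocator. We run the following process using Theorem~\ref{thm:cut}.

\begin{enumerate}
\item For each $i$ set $t_i=|E_i|$ and $m_i=2t_i$, and request $(i,m_i)$. Insert every edge with $k_e=1$.
\item Repeat $N$ times:
\begin{enumerate}
\item Toggle. For each reported edge $e\in E_i$, increment $t_i$.
\item For each $i$ with $t_i>m_i$, set $m_i=2t_i$ and request $(i,m_i)$.
\item \emph{Renew} each edge that was reported, and each edge of every $E_i$ whose $s_i$ changed. That is, increment $k_e$ and replace the edge by a copy with the new capacity.
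\end{enumerate}
\item Let $z_v=(\phi_v-\phi_{-v})/2$ for $v\in[n]$.
\end{enumerate}

There are $\Oh(N)$ reports. Each budget at least doubles when it changes, so each variable is requested $O(\log N)$ times and $m_{\rm tot}=\Oh(N)$. By (A1) and (A2), the weights $s_i$, and hence the capacities, stay polynomially bounded. By (A3), $K=\sum_ek_e$ is always $\Oh(N)$, and so is the running time.

We first bound $\|z\|$. Call the period between an insertion of an edge and its next renewal, or the end of the process, a \emph{lifetime}. During a lifetime $\nabla_e\phi$ changes by at most $2/u_e$. Indeed, it changes by less than $1/u_e$ before the last toggle, and a toggle changes it only if $e\in\partial S$, in which case $1/U\le1/u_e$. Let $s_i^{(k)}$ be the value of $s_i$ in the $k$th lifetime of $e\in E_i$. By Cauchy--Schwarz, the final potential satisfies
\[
\kappa_e(\nabla_e\phi)^2\le\Bigg(\sum_k\frac{2}{\sqrt{k\,s_i^{(k)}}}\Bigg)^2\le O(\log N)\sum_k\frac1{s_i^{(k)}}.
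\]

Consider the lifetimes of edges in $E_i$ that begin while $m_i$ has a given value $m$. At most $m$ of them are caused by reports, since $t_i\le m_i$ at step (c). The others number $\Ot(|E_i|)=\Ot(m)$ by (A3). In each of them $1/s_i\le c_i/m$ by (A2). As $m_i$ takes $O(\log N)$ values,
\[
z^\top C_iz\le\frac12\sum_{e\in E_i}\kappa_e(\nabla_e\phi)^2=\Ot(c_i).
\]
By (A2), $\|z\|^2=\Oh(N)$.

Next let $\rho$ be the smallest value of $g(S)/U$ among the toggles. Each toggle adds $g(S)/U$ to $g^\top\phi$, so $r^\top z=g^\top\phi/2\ge N\rho/2$. Apply \eqref{eq:levels}, at the time when $\rho$ is attained, to the lift $\psi$ of an arbitrary vector $z'$. With Cauchy--Schwarz and (A1) this gives
\[
2r^\top z'\le\gamma\rho\sum_eu_e|\nabla_e\psi|\le\gamma\rho\sqrt K\sqrt{2z'^\top C(s)z'}\le\Oh(\rho\sqrt N)\,\|z'\|.
\]
Thus $\|r\|_*=\Oh(\rho\sqrt N)$. We return $z$ divided by the upper bound $\Oh(\sqrt N)$ on its norm. Its inner product with $r$ is at least $\|r\|_*/\Oh(1)$.
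\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $B\ne0$. Discard the variables with $C_i=0$. Also discard those whose $Q_i$ does not vanish on $\ker H$, since they are zero in every feasible solution. Now $H$ and all the $Q_i$ vanish on $\ker H$. Deleting one coordinate from each singular component therefore gives an equivalent constraint with $H\succ0$, and preserves diagonal dominance. By feasibility $B$ vanishes on $\ker C(\one)$, so in the same way we may assume $C(\one)\succ0$.

Let $R$ be given by Theorem~\ref{thm:st} for $H$. Consider Problem~\ref{prob} with the packing matrices $P_i\oplus R^\top Q_iR$. Its objective is within a factor $1+\eps$ of the function $\pi$ of this section. The traces of these matrices are polynomially bounded, so the assumptions of this section still hold after normalization. The operations in Theorem~\ref{thm:red} take time $\Ot(N)$ by Theorem~\ref{thm:st}. Lemma~\ref{lem:oracle} supplies an $\Oh(1)$-oracle, since the factor $1+\eps$ changes the norm in Definition~\ref{def:oracle} only by a constant. The result follows from Theorem~\ref{thm:red} after rescaling $\eps$.
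\end{proof}

\section{Reduction to Rank-One Targets}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:red}. The matrices $C_i$ and $P_i$ are now arbitrary PSD matrices. For a matrix $Z$ with $n$ rows, define the vector $q(Z)$ by $q_i(Z)=\tr(Z^\top C_iZ)$.

\subsection{A Uniformly Convex Packing Body}

Define $\delta\in(0,1]$ by $\tau^{-\delta}=1+\eps$, so that $1/\delta=\Ot(1/\eps)$. Put
\[
\cW=\{w\ge0:\pi(w^{1+\delta})\le1\}.
\]
This set is convex and compact. For $q\ge0$ and $w\in\cW$ let $\gap_q(w)=\max_{w'\in\cW}\ip q{w'}-\ip qw$. Let $\Gamma(w,w')$ have entries $(w_i-w_i')^2/(w_i+w_i')$, with $0/0=0$.

\begin{lemma}\label{lem:body}
\begin{enumerate}
\item[(a)] $\cP\subseteq\cW\subseteq(1+2\eps)\cP$, and $\cW\subseteq[0,1]^d$.
\item[(b)] For $q\ge0$ and $w,w'\in\cW$, we have $\frac\delta4\ip q{\Gamma(w,w')}\le\gap_q(w)+\gap_q(w')$.
\item[(c)] We can maximize $\ip qw$ over $\cW$ within a factor $1-\nu$ in time $\Ot(\mathcal T\nu^{-O(1)})$.
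\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both $\cP$ and $\cW$ lie in $[0,1]^d$. There we have $w^{1+\delta}\le w\le(1+\eps)w^{1+\delta}+\tau\one$.

(b) The even terms of the binomial series for $(1+t)^{1+\delta}$ are nonnegative. So for $|t|\le1$,
\[
\frac{(1+t)^{1+\delta}+(1-t)^{1+\delta}}2\ge1+\frac{\delta(1+\delta)}2t^2\ge\Big(1+\frac{\delta t^2}4\Big)^{1+\delta}.
\]
Apply this in each coordinate with $t=(w_i-w_i')/(w_i+w_i')$. Since $\pi$ is monotone and convex, we get $\frac12(w+w')+\frac\delta8\Gamma(w,w')\in\cW$. Now take the inner product with $q$.

(c) Let $g_j=(1+\nu)^{-j}$ range from $1$ down to $\nu\tau$. Apply Theorem~\ref{thm:pack} to variables $s_{ij}$ with matrices $g_j^{1+\delta}P_i\oplus e_ie_i^\top$ and objective coefficients $q_ig_j$. Any solution has $\sum_js_{ij}\le1$, so by Jensen's inequality $w_i=\sum_jg_js_{ij}$ defines a point of $\cW$. Conversely, rounding an optimal $w$ down to the grid loses a factor $1+\nu$ and an additive $O(\nu)\ip q{\tau\one}$. Since $\tau\one\in\cW$, the total loss is a factor $1-O(\nu)$, and we rescale $\nu$.
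\end{proof}

\subsection{Few Demands}

Fix $x\in[\tau,2]^d$ and $\beta\in[\tau,1]$. On $n\times k$ matrices define the norm
\[
\|Z\|^2=\max_{w\in\cW}\ip{q(Z)}{x+\beta w},
\]
and let $\|\cdot\|_*$ be its dual. The next lemma finds weights that serve the $k$ columns of a matrix $F$ almost optimally, up to a small residual.

\begin{lemma}\label{lem:few}
Given $F\in\R^{n\times k}$ and $\xi\in(0,1/10]$, we can find $w\in\cW$ such that for every $Z'$,
\begin{equation}\label{eq:few}
\ip F{Z'}\le\|F\|_*\Big((1+\xi)\ip{q(Z')}{x+\beta w}^{1/2}+\xi\|Z'\|\Big).
\end{equation}
This takes $\Ot((\alpha k/\eps\xi)^{O(1)})$ oracle calls and $\mathcal T$ times as much further time.
\end{lemma}

\begin{proof}
Given a matrix $F'$, call the oracle on each of its columns and divide the resulting matrix by $2k$. By Lemma~\ref{lem:body}(a) and the triangle inequality, this gives a \emph{direction} $\Delta$ with $\|\Delta\|\le1$ and $\ip{F'}\Delta\ge\|F'\|_*/A$, where $A=2k\alpha$. We may assume $F\ne0$. Using a direction for $F$, we rescale so that $1\le\|F\|_*\le A$.

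We next show that $\|\cdot\|^2$ is smooth. Fix $Z$, $\Delta$ and $w,w'\in\cW$, and write $\gap=\gap_{q(Z)}$. Expanding the square,
\begin{align*}
\ip{q(Z+\Delta)}{x+\beta w'}={}&\|Z\|^2-\beta\gap(w')+2\ip{C(x+\beta w)Z}\Delta\\
&+2\beta\sum_i(w_i'-w_i)\ip{C_iZ}\Delta+\ip{q(\Delta)}{x+\beta w'}.
\end{align*}
By Cauchy--Schwarz,
\[
2(w_i'-w_i)\ip{C_iZ}\Delta\le\frac\delta4\Gamma(w,w')_i\,q_i(Z)+\frac4\delta(w_i+w_i')\,q_i(\Delta).
\]
Sum over $i$, apply Lemma~\ref{lem:body}(b) and maximize over $w'$. With $L=9/\delta$ we obtain
\begin{equation}\label{eq:smooth}
\|Z+\Delta\|^2\le\|Z\|^2+\beta\gap(w)+2\ip{C(x+\beta w)Z}\Delta+L\|\Delta\|^2.
\end{equation}

Let $\nu=\xi^2/(128A^4L)$. Start from $Z=0$ and repeat the following steps.
\begin{enumerate}
\item Find $w\in\cW$ that maximizes $\ip{q(Z)}w$ within a factor $1-\nu$.
\item Find a direction $\Delta$ for the residual $F'=F-C(x+\beta w)Z$, and let $\eta=\ip{F'}\Delta$.
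\item If $\eta\le\xi/(4A)$, return $w$. Otherwise replace $Z$ by $Z+(\eta/L)\Delta$.
\end{enumerate}
The function $\Phi(Z)=2\ip FZ-\|Z\|^2$ starts at $0$ and is at most $A^2$. While it is nonnegative, $\|Z\|\le2A$, so $\beta\gap(w)\le4\nu A^2$. By \eqref{eq:smooth}, each update raises $\Phi$ by at least $\eta^2/L-4\nu A^2\ge\xi^2/(32A^2L)$. So there are at most $32A^4L/\xi^2$ updates.

At the end $\|F'\|_*\le A\eta\le\frac\xi4\|F\|_*$. Let $\mathcal E=\ip{q(Z)}{x+\beta w}$. Then $\mathcal E\ge(1-\nu)\|Z\|^2$, and $\mathcal E=\ip{F-F'}Z\le(1+\frac\xi4)\|F\|_*\|Z\|$. Together these give $\sqrt{\mathcal E}\le(1+\xi)\|F\|_*$. Finally write $\ip F{Z'}=\ip{C(x+\beta w)Z}{Z'}+\ip{F'}{Z'}$. Applying Cauchy--Schwarz to the first summand gives \eqref{eq:few}.
\end{proof}

\subsection{Many Demands}

Now let $E$ be a matrix with $n$ rows and any number of columns, accessed through products. Put $V(x)=\tr(E^\top C(x)^{-1}E)$. We minimize $V$ by applying Lemma~\ref{lem:few} to sketches of $E$. The weights found depend on the sketch, so concentration cannot be applied to them. We apply it only to the true optimum.

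\begin{lemma}\label{lem:many}
We can find $x\ge\tau\one$ with $\pi(x)\le1+6\eps$ such that $V(x)\le(1+4\eps)V(\tau\one+y)$ for every $y\in\cP$. This takes $\Ot(\eps^{-O(1)})$ products with $E$, $\Ot((\alpha/\eps)^{O(1)})$ oracle calls and $\Ot(\mathcal T(\alpha/\eps)^{O(1)})$ further time.
\end{lemma}

\begin{proof}
Let $J=\lceil\log_2(1/\tau)\rceil$, $\theta=\eps/J$ and $\xi=\delta\eps\theta^3/80$. Start from $x=\tau\one$ and $\beta=1$. While $\beta>\tau$, run the following \emph{stage}. Draw a sketch $G$ of accuracy $\xi$, apply Lemma~\ref{lem:few} to $F=EG$ to get $w$, and replace $(x,\beta)$ by $(x+\beta w,\eps\beta)$. At the end return $x+\beta\one$.

There are at most $J$ stages. By Lemma~\ref{lem:body}(a), the output has $\pi\le2\eps+(1+2\eps)/(1-\eps)\le1+6\eps$. In particular $x$ always lies in $[\tau,2]^d$. Define
\[
U(x,\beta)=\min_{w'\in\cW}V(x+\beta w').
\]
Initially $U\le V(\tau\one+y)$ for every $y\in\cP$. Since $\cW\subseteq[0,1]^d$, the value of the output is at most the final $U$. As $(1+3\theta)^J\le1+4\eps$, it suffices to show that a stage multiplies $U$ by at most $1+3\theta$.

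Fix a stage, and let $w^*$ attain $U=U(x,\beta)$. Put
\[
x^*=x+\beta w^*,\qquad Z^*=C(x^*)^{-1}E,\qquad q^*=q(Z^*).
\]
The gradient of $V$ at $x^*$ is $-q^*$. Hence $\gap_{q^*}(w^*)=0$. Also $\ip{q^*}{x^*}=U$.

The matrix $Z^*$ does not depend on $G$, so $Z'=Z^*G$ satisfies $q_i(Z')\in(1\pm\xi)q_i^*$ for all $i$. Since $F=C(x^*)Z'$,
\[
\ip F{Z'}=\ip{q(Z')}{x^*}\ge(1-\xi)U,\qquad \|F\|_*^2\le\ip{q(Z')}{x^*}\le(1+\xi)U,\qquad\|Z'\|^2\le(1+\xi)U.
\]
The middle bound is Cauchy--Schwarz in the inner product defined by $C(x^*)$. Let $U'=\ip{q^*}{x+\beta w}$. Substituting in \eqref{eq:few} gives $(1-\xi)U\le(1+\xi)^2\sqrt{UU'}+\xi(1+\xi)U$, so $U'\ge(1-10\xi)U$. That is, $\beta\gap_{q^*}(w)\le10\xi U$.

Let $\mathcal B=\{i:w_i<(1-\theta)w_i^*\}$. On $\mathcal B$ we have $\Gamma(w,w^*)_i\ge\theta^2w_i^*/2$. Lemma~\ref{lem:body}(b) therefore gives
\begin{equation}\label{eq:bad}
\beta\sum_{i\in\mathcal B}q_i^*w_i^*\le\frac{80\xi}{\delta\theta^2}U=\eps\theta U.
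\end{equation}

The next value of $U$ is at most $V(x')$, where $x'=x+\beta w+\eps\beta w^*$. Since $E=C(x^*)Z^*$, every $Z$ satisfies $\ip EZ\le\sum_ix_i^*\sqrt{q_i^*q_i(Z)}$. Maximizing term by term,
\[
V(x')=\max_Z\Big(2\ip EZ-\ip{q(Z)}{x'}\Big)\le\sum_iq_i^*\frac{(x_i^*)^2}{x_i'}.
\]
For $i\notin\mathcal B$ we have $(x_i^*)^2/x_i'\le x_i^*/(1-\theta)$. For $i\in\mathcal B$, Cauchy--Schwarz gives
\[
\frac{(x_i^*)^2}{x_i'}\le\frac{(x_i+\beta w_i^*)^2}{x_i+\eps\beta w_i^*}\le x_i+\frac{\beta w_i^*}\eps .
\]
With \eqref{eq:bad} we conclude that $V(x')\le U/(1-\theta)+\theta U\le(1+3\theta)U$.
\end{proof}

\subsection{From Traces to Eigenvalues}

It remains to control the largest eigenvalue in place of a trace. We use a polynomial potential, which lets us work with $B$ without ever factoring it.

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Let $M(x)=B^{1/2}C(x)^{-1}B^{1/2}$ and $\lambda(x)=\|M(x)\|_\infty$. Then $\lambda(x)x$ is feasible. The map $M$ is convex and decreasing in the Loewner order. There is a $y\in\cP$ with $C(y)\succeq B/\OPT$. Hence $M(\tau\one+y)\preceq\OPT\cdot I$, and $\lambda(\tau\one)\le\OPT/\tau$ because $y\le\one$.

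We describe a \emph{phase}. It takes $\bar x\ge\tau\one$ with $\pi(\bar x)\le1+8\eps$, and returns $x^+$ with the same two properties and
\begin{equation}\label{eq:phase}
\lambda(x^+)\le v+\eps\lambda(\bar x),\qquad\text{where } v=(1+7\eps)\OPT .
\end{equation}
Let $p=O(\eps^{-1}\log N)$ be even with $n^{1/p}\le1+\eps$, and let $T=\lceil4p/\eps^4\rceil$. We build $x_1=\bar x,x_2,\dots,x_T$ and return their average. Let $R_t$ be the given operator for $C(x_t)$, and put
\[
M_t=B^{1/2}R_tR_t^\top B^{1/2},\qquad X_t=\sum_{s\le t}R_sR_s^\top,\qquad S_t=\sum_{s\le t}M_s=B^{1/2}X_tB^{1/2}.
\]
To get $x_{t+1}$, apply Lemma~\ref{lem:many} to
\[
E=(BX_t)^{p/2-1}B\,[R_1\ \cdots\ R_t]
\]
and add $\eps\bar x$ to the result. A product with $E$ needs only $p/2$ products with $B$. Each $x_t$ has $\pi(x_t)\le1+8\eps$, and so lies in $[\tau,2]^d$.

Since $EE^\top=B^{1/2}S_t^{p-1}B^{1/2}$, we have $V(x)=\ip{S_t^{p-1}}{M(x)}$. Lemma~\ref{lem:many} and H\"older's inequality give
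\[
\ip{S_t^{p-1}}{M_{t+1}}\le(1+\eps)(1+4\eps)\OPT\cdot\tr S_t^{p-1}\le v\,\|S_t\|_p^{p-1}.
\]
Since $x_t\ge\eps\bar x$, we also have $\|M_t\|_p\le\omega$, where $\omega=2\lambda(\bar x)/\eps$. The function $\frac12\|\cdot\|_p^2$ is $(p-1)$-smooth in the Schatten $p$-norm \cite{BCL}, so
\[
\|S_{t+1}\|_p^2\le\|S_t\|_p^2+2\|S_t\|_p^{2-p}\ip{S_t^{p-1}}{M_{t+1}}+(p-1)\|M_{t+1}\|_p^2\le(\|S_t\|_p+v)^2+p\,\omega^2 .
\]
By induction, $\|S_t\|_p\le tv+\omega\sqrt{pt}$. Convexity gives $M(x^+)\preceq S_T/T$, and \eqref{eq:phase} follows from the choice of $T$.

Start from $\bar x=\tau\one$. After $O(\log(1/\eps\tau))$ phases we have an $x$ with $\pi(x)\le1+8\eps$ and $\lambda(x)\le(1+O(\eps))\OPT$. Let $R$ be the operator for $C(x)$. The power method on $R^\top BR$ gives a number $\hat\lambda$ with $\lambda(x)\le\hat\lambda\le(1+O(\eps))\lambda(x)$, and we return $\hat\lambda x$. We used Lemma~\ref{lem:many} $\Ot(\eps^{-O(1)})$ times, which gives the stated bounds.
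\end{proof}

\appendix

\section{Odd Embeddings of the Lift}\label{app:embed}

We use padded partitions \cite{Bartal}. For every metric on $O(N)$ points and every $\Delta>0$, there is a random partition into parts of diameter at most $\Delta$ with the following property. Each point is, with probability at least $1/2$, at distance $\Omega(\Delta/\log N)$ from all other parts. Infinite distances are allowed.

\begin{proof}[Proof of Lemma~\ref{lem:embed}]
Negation is an isometry of the lift. So $\bar d(a,b)=\min\{\dist(a,b),\dist(a,-b)\}$ is a metric on the pairs $\{a,-a\}$. Put $\rho(a)=\dist(a,-a)$. Then $|\rho(a)-\rho(b)|\le2\bar d(a,b)$.

Fix $\Delta$ and take a padded partition for $\bar d$. Call a part \emph{split} if $\rho>3\Delta$ everywhere on it. In a split part, exactly one of $\dist(a,b)$ and $\dist(a,-b)$ is at most $\Delta$. The relation $\dist(a,b)\le\Delta$ is transitive there, since otherwise some point would have $\rho\le3\Delta$. So a split part consists of two classes, which negation exchanges.

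Give the two classes opposite random signs, independently for different parts. Give the points of all other parts the sign $0$. Let $\psi(a)$ be the sign of $a$ times the smaller of $\Delta$ and the $\bar d$-distance from $a$ to the other parts. The function $\psi$ is odd, so it is the lift of a vector $z$.

We claim that $|\psi(a)-\psi(b)|\le2\dist(a,b)$. For points in different parts, both $|\psi(a)|$ and $|\psi(b)|$ are at most $\dist(a,b)$. Within one class, $\psi$ is $1$-Lipschitz. Points in opposite classes are at distance more than $\Delta$, and $|\psi|\le\Delta$. This proves the claim. Consequently,
\begin{equation}\label{eq:scale}
\sum_t\kappa_t(v_t^\top z)^2\le z^\top Hz\le4\sum_eh_e\ell_e^2 .
\end{equation}

Now consider a term $t=(a,b)$ with $12\Delta\le D(t)<24\Delta$. By symmetry we may assume $\rho(a)\ge D(t)/2\ge6\Delta$. Then $\rho\ge4\Delta$ on the part of $a$, so this part is split. Since $\dist(a,b)>\Delta$, the point $b$ is not in the class of $a$. Thus the sign of $b$ is opposite to that of $a$, independent of it, or zero. In each case
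\[
\mathbb E\,(v_t^\top z)^2\ge\mathbb E\,\psi(a)^2=\Omega\big(D(t)^2/\log^2N\big).
\]
The values $D(t)$ are polynomially bounded, so $O(\log N)$ choices of $\Delta$ cover all the terms. Take expectations in \eqref{eq:scale} and sum over these choices.
\end{proof}

\section{Fast Implementation of the Router}\label{app:route}

\begin{proof}[Proof of Lemma~\ref{lem:router}]
To make the degree constant, replace each vertex of the lift by a path of auxiliary edges. Choose these edges so short that their total length is less than the smallest initial $\ell_e$. This changes distances by at most a factor of $2$. Auxiliary edges are omitted from routes.

Run Theorem~\ref{thm:snc} for each of the $O(\log N)$ powers of two $\Delta$ in the range of possible distances, extended by a factor $\gamma$. Store the forests in dynamic trees \cite{SlT}. To find a walk from $a$ to $b$, go through the scales in increasing order, and test whether marked preimages of $a$ and $b$ lie in a common tree. If $a\ne b$ are connected, this succeeds by the first scale with $\Delta/\gamma$ at least their distance. The tree path then gives a walk of length $\Oh(\dist(a,b))$. We do this for both kinds of route and keep the shorter one.

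A forest edge that maps to one of the two lifted edges of a term $e$ is a \emph{copy} of $e$. At any time each term has $\Oh(1)$ copies. Every copy has a counter for the traffic that it has carried. Each term has one further counter, which receives the counts of its copies when they leave their forests.

Whenever one of the counters of $e$ reaches $h_e\ell_e$, we double $\ell_e$, reset all the counters of $e$ and update the graphs. These updates may remove copies and so trigger further doublings. We complete all of them before the next operation.

Let $f_{\max}$ be the smallest difference between $h_e\ell_e$ and the counter of a copy on the one or two tree paths of the route. Finding $f_{\max}$, adding traffic and locating the full counters are standard path operations on dynamic trees. If $f=f_{\max}$, some counter becomes full and a length doubles.

The traffic on $e$ since its last doubling is the sum of its counters. It is therefore at least $h_e\ell_e$ at a doubling. Before traffic is added, each counter is less than $h_e\ell_e$, and one operation adds at most $2h_e\ell_e$ to each copy. So the sum is always $\Oh(h_e\ell_e)$. Each doubling causes $O(\log N)$ graph updates, and Theorem~\ref{thm:snc} gives the running time.
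\end{proof}

\end{document}
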